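\documentclass{amsart}
\usepackage{amssymb,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\scO}{\mathscr{O}}
\newcommand{\frg}{\mathfrak{g}}
\newcommand{\frh}{\mathfrak{h}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\tr}{tr}
\newcommand{\GL}{\mathrm{GL}}
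\newcommand{\DRep}{\mathbf{DRep}}

\title[Pre-Calabi-Yau structures and the bar construction]{Pre-Calabi-Yau structures, the bar construction, and moduli of representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Yeung's theorem that $n$-Calabi-Yau and $n$-pre-Calabi-Yau structures on a non-positively graded dg category give rise to $(2-n)$-shifted symplectic and Poisson structures on its derived moduli stack of representations. We present the stack by the bar construction. Both structures are then given by closed formulas in the original data, and neither has to be transferred to a resolution.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This note has three aims:
\begin{enumerate}
\item[(a)] Present the derived moduli stack of representations of a dg category $\cA$ by a universal twisting cochain $\theta$ on the bar construction of $\cA$.
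\item[(b)] In this presentation, write down the closed $2$-form attached to a negative cyclic cycle, and the polyvector field attached to a higher Hochschild cochain.
\item[(c)] Deduce the main theorem of Yeung's paper \cite{Yeu}.
\end{enumerate}

The theorem is the following. The ground field $k$ has characteristic zero.

\begin{thm}[=Theorems \ref{CY_thm}, \ref{PCY_thm}] \label{main_thm}
Let $\cA$ be a non-positively graded small dg category, and let $V=\{V_x\}$ be a family of finite dimensional vector spaces indexed by its objects.
\begin{enumerate}
\item If $\cA$ is smooth, an $n$-Calabi-Yau structure on $\cA$ determines a $(2-n)$-shifted symplectic structure on the stack $\DRep(\cA;V)$.
\item An $n$-pre-Calabi-Yau structure on $\cA$ determines a $(2-n)$-shifted Poisson structure on $\DRep(\cA;V)$.
\end{enumerate}
\end{thm}

For a dg algebra $A$, this gives the structures on $\DRep(A)=\coprod_r\DRep(A;k^r)$.

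Here is an outline of the proof. The coordinates in (a) are \emph{strings} $\lambda a_1\cdots a_pe$, made of a covector, a word in $\cA[1]$ and a vector. A higher Hochschild cochain $F$ turns $r$ words into $r$ letters. It acts on $r$ strings by reading a segment of each and reconnecting the loose ends. For $r=2$ the formula is
\[
\Psi F(\sigma_1,\sigma_2)=\sum_{\sigma_i=u_iv_iw_i}(u_1F_1w_2)(u_2F_2w_1),
\qquad F_1\otimes F_2=F(v_1,v_2).
\]
Two reconnections commute unless one reads an output of the other, and the latter terms add up to the necklace bracket. So $\Psi$ is a strict map of dg Lie algebras, which proves (2). For (1), the closed form is Quillen's Chern character form of $\theta$. At a representation, its underlying pairing is the cap product with the Calabi-Yau class, and is therefore non-degenerate.

The proof in \cite{Yeu} starts by replacing $\cA$, together with its structure, by a cofibrant model. It then passes to the extended necklace Lie subalgebra, inverts the resulting equivalence of Maurer-Cartan spaces, and applies a trace map built from a linearization functor and a calculus of multiduals. None of these steps occurs here. Theorem \ref{main_thm}(1) has been proved for the whole moduli of objects, by categorical methods, by Brav and Dyckerhoff \cite{BD21}. Pridham \cite{Pri20} treats both kinds of structure through a theory of noncommutative derived prestacks.

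Several of our ingredients are old. The use of the bar construction in (a) goes back to Ciocan-Fontanine and Kapranov \cite{CK01}; see also \cite{BKR13}. The identities in Section \ref{sec_cyclic} are Quillen's \cite{Qui88}, and their use in the Cartan model is close to \cite{BG94}. The map $\Psi$ extends both the description of Hochschild cochains as coderivations \cite{Sta93} and Van den Bergh's bracket on representation spaces \cite{VdB08}. It lifts the trace map of \cite{Yeu} (Remark \ref{compare_rem}). We have not found its compatibility with the bracket on the full higher Hochschild complex (Theorem \ref{Lie_thm}) in the literature.

As in \cite{Yeu}, shifted structures on a quotient stack are written in the Cartan model, whose agreement with the general definitions is quoted in Section \ref{sec_Cartan}. Beyond this and basic Hochschild theory, we use only two general facts about commutative dg algebras, stated in Section \ref{sec_DRep}.

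\section{Some calculus on the bar construction}

Gradings are cohomological. Fix a non-positively graded small dg category $\cA$ with object set $\scO$, and write ${}_y\cA_x=\cA(x,y)$. A formula that rearranges tensor factors denotes the composite of the maps named in it with the symmetry isomorphisms of graded vector spaces. The resulting Koszul signs are not displayed.

Elements of $W=\cA[1]$ are called \emph{letters}, and $[a]$ is the letter of a morphism $a$. Let $T=\bigoplus_{p\geq0}W^{\otimes_{\scO}p}$ be the bar coalgebra. It is spanned by composable \emph{words} $a_1\cdots a_p$, including one empty word for each object. Its differential $b'$ is the coderivation extending the map $\mu:T\to W$ given by the differential and the composition of $\cA$.

For a dg category $(\cE,\partial)$ with object set $\scO$, the maps $T\to\cE$ that preserve sources and targets form a dg algebra, with
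\[
(fg)(w)=\sum_{w=w'w''}(f\otimes g)(w'\otimes w''),\qquad \delta f=\partial f-(-1)^{|f|}fb',
\]
where the two values are composed in $\cE$. We fix the signs in $\mu$ by the equation $\delta\tau+\tau^2=0$, where $\tau:T\to\cA$ sends $[a]$ to $a$ and kills words of other lengths.

\subsection{The negative cyclic complex} \label{sec_cyclic}

Let $H\subset T$ be spanned by the nonempty words $a_0\cdots a_p$ with equal source and target. We picture such a word on a circle, with $a_0$ marked. The Hochschild differential $b$ applies $\mu$ to one letter or to two cyclically adjacent letters, and the new letter inherits the mark if there is one. Thus $(H,b)$ is the shifted Hochschild complex $C_*(\cA,\cA)[1]$.

Let $t$ move the last letter to the front, and let $N$ be the sum of all rotations. The negative cyclic complex $CN(\cA)$ consists of sequences $(\eta_j,\zeta_j)_{j\geq0}$ in $H$, with differential
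\begin{equation} \label{CN_diff}
(\eta_j,\zeta_j)_j\longmapsto\bigl(b\eta_j+(1-t)\zeta_{j-1},\ N\eta_j-b'\zeta_j\bigr)_j,\qquad\zeta_{-1}=0
\end{equation}
(cf.\ \cite[\S5.1]{Lod98}). In an $n$-cycle, $|\eta_j|=-n-1-2j$ and $|\zeta_j|=-n-2-2j$.

\begin{defn}[\cite{BD19}] \label{CY_def}
Let $\cA$ be smooth, that is, perfect as a bimodule, with derived bimodule dual $\cA^!$. An \emph{$n$-Calabi-Yau structure} is an $n$-cycle in $CN(\cA)$ for which the map $\cA^![n]\to\cA$ defined by $\eta_0$ is a quasi-isomorphism.
\end{defn}

Tensoring this map with a bimodule $M$ shows that the cap product
\begin{equation} \label{cap}
\begin{gathered}
\eta_0\cap-:C^*(\cA,M)[n]\longrightarrow C_*(\cA,M),\\
(a_0\cdots a_p)\cap f=\sum_i\tau(a_0)f(a_1\cdots a_i)\otimes a_{i+1}\cdots a_p,
\end{gathered}
\end{equation}
is a quasi-isomorphism. This is Van den Bergh duality.

Now let $\cE$ be as above, and let $\tr:\bigoplus_x{}_x\cE_x\to(\Omega,\partial)$ be a chain map that kills graded commutators. For $f,g:T\to\cE$, define $\pair fg:H\to\Omega$ by
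\[
\pair fg(a_0\cdots a_p)=\sum_{0\leq i\leq j\leq p}\tr\bigl(f(a_{j+1}\cdots a_pa_0\cdots a_i)\,g(a_{i+1}\cdots a_j)\bigr).
\]
The sum runs over the ways to cut the circle into two arcs, the first of which contains the mark. For $\varphi:H\to\Omega$ put $\delta\varphi=\partial\varphi-(-1)^{|\varphi|}\varphi b$.

\begin{lem} \label{pair_lem}
The following identities hold.
\begin{enumerate}
\item $\delta\pair fg=\pair{\delta f}g+(-1)^{|f|}\pair f{\delta g}$.
\item $\pair{fg}h=\pair f{gh}+(-1)^{|f|(|g|+|h|)}\pair g{hf}$.
\item $\pair f1=\tr\circ f\circ N$ and $\pair fg\circ(1-t)=\tr\circ[f,g]$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Applying $\mu$ and then cutting is the same as cutting and then applying $\mu$ inside one of the arcs.

(2) The mark lies either in the arc read by $f$ or in the arc read by $g$.

(3) The first identity holds because the unit $1$ is supported on empty words. For the second, let $w=a_0\cdots a_p$. Then $\pair fg(w)$ sums over the cuts whose first arc contains $a_0$, and $\pair fg(tw)$ over those whose first arc contains $a_p$. Cuts of both kinds cancel. The others come from factorizations of $w$ into two nonempty words, and give the corresponding terms of $\tr[f,g](w)$. The terms of $\tr[f,g](w)$ with an empty factor cancel, since $\tr$ kills commutators.
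\end{proof}

Fix $\theta:T\to\cE$ of degree $1$ with $\delta\theta+\theta^2=0$. Call $f$ \emph{parallel} if it has even degree and $\delta f+[\theta,f]=0$. Products of parallel maps are parallel. For even $f$ and $g$, Lemma \ref{pair_lem}(2) gives
\[
\pair{\theta^2}f=\pair\theta{[\theta,f]},\qquad
\pair{[\theta,f]}g+\pair f{[\theta,g]}=\pair\theta{[f,g]}.
\]
Hence, by Lemma \ref{pair_lem}(1), parallel maps satisfy
\begin{equation} \label{parallel}
\delta\pair\theta f=0,\qquad \delta\pair fg=\pair\theta{gf}-\pair\theta{fg}.
\end{equation}

\begin{prop} \label{Quillen_prop}
Let $d$ be a degree $1$ derivation of $\cE$ which $\tr$ intertwines with an operator $d$ on $\Omega$. Let $K$ be parallel of degree $2$, with $dK=0$ and with $K=d\theta$ on nonempty words. Put $\varphi_s=\pair\theta{K^s}/s!$ and $\psi_s=\tr K^s/s!$. Then the formal sum
\[
\Phi(\eta,\zeta)=\sum_{j\geq0}(-1)^j\bigl(\varphi_{j+2}(\eta_j)-\psi_{j+3}(\zeta_j)\bigr)
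\]
intertwines \eqref{CN_diff} with $-(\partial+d)$. It takes $n$-cycles to cocycles of degree $4-n$.
\end{prop}

\begin{proof}
The first arc is never empty, so Lemma \ref{pair_lem}(2),(3) give
\[
d\pair\theta{K^s}=\pair K{K^s}=\tfrac1{s+1}\pair{K^{s+1}}1=\tfrac1{s+1}\tr K^{s+1}\circ N.
\]
Together with \eqref{parallel}, this is the first of the two equations
\[
(\partial+d)\varphi_s=-\varphi_sb+\psi_{s+1}N,\qquad
(\partial+d)\psi_s=\psi_sb'-\varphi_s(1-t).
\]
The second is the trace of $(\delta+d)K^s=-[\theta,K^s]$, by Lemma \ref{pair_lem}(3). Substituting both into $\Phi$ proves the first claim. The second holds because $|\varphi_s|=2s+1$ and $|\psi_s|=2s$.
\end{proof}

\begin{rem} \label{def_rem}
In \cite{Yeu}, Calabi-Yau structures are written in a different complex, which is identified with $CN$ in \cite{Yeu3}. For readers who prefer that definition, we deduce the equivalence from Proposition \ref{Quillen_prop}. It is not otherwise needed.

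Let $\cQ\to\cA$ be a resolution for which $\cS=\cone[\Omega^1\cQ\to\cQ\otimes_{\scO}\cQ]$ is a cofibrant bimodule. The category $\cE=T_{\cQ}(\cS[-2])$ is generated by $\cQ$, the symbols $da$, and loops $E_x$ of degree $2$. It has a derivation $d$ with $d^2=0$ and $dE=0$, and we choose the sign of $E$ so that $\partial d+d\partial=[E,-]$. Let $\tr:\cE\to\Omega=\bigoplus_s\Omega^s$ be the universal trace, where $s$ counts the factors $\cS$. The definition in \cite{Yeu} asks for a cocycle of degree $4-n$ in $\prod_{s\geq2}\Omega^s$ whose symmetrized leading term gives a quasi-isomorphism $\cS^\vee[n]\to\cS$.

Take $\theta=\tau$ and $K=E+d\tau$, and let $K_1,\dots,K_s$ be the versions of $K$ for $s$ separate copies of $\cS$. Being parallel, $K_1\cdots K_s$ is a map from the bar resolution to $\cS^{\otimes_{\cQ}s}$. It lifts $\pm\mathrm{id}_{\cQ}$, so it is a homotopy equivalence. Thus, up to shift,
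\[
\pair\theta{K_1\cdots K_s}:(H,b)\longrightarrow\cS^{\otimes_{\cQ}s}\otimes_{\cQ^e}\cQ
\]
is a quasi-isomorphism. By \eqref{parallel} it is homotopic to its rotation $\pair\theta{K_2\cdots K_sK_1}$. So $\mathbb Z/s$ acts trivially on the cohomology of the target. The coinvariants form $\Omega^s$, and hence $\varphi_s:(H,b)\to\Omega^s$ is a quasi-isomorphism.

Now filter $CN(\cQ)$ by placing $\zeta_{j-1}$ and $\eta_j$ in weight $j+2$. Since $(H,b')$ is acyclic, $\Phi:CN(\cQ)\to\prod_{s\geq2}\Omega^s$ is a quasi-isomorphism on graded pieces, and so is a quasi-isomorphism by completeness. The case $s=2$ above matches the two non-degeneracy conditions. Finally, Definition \ref{CY_def} is invariant under the quasi-isomorphism $\cQ\to\cA$.
\end{rem}

\subsection{Higher Hochschild cochains} \label{sec_higher}

Put $m=2-n$ and $\ell=k[m+1]$, and abbreviate $\ell\otimes M$ to $\ell M$. Let $\frh^{(r)}$ be the graded space of $\mathbb Z/r$-equivariant maps
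\[
F:(\ell T)^{\otimes r}\longrightarrow\ell\otimes W^{\otimes r},\qquad F(v_1,\dots,v_r)=F_1\otimes\cdots\otimes F_r,
\]
such that $F_i$ has the left object of $v_i$ and the right object of $v_{i+1}$, with indices modulo $r$. The notation omits a summation and the factors $\ell$. This is the space $C_H^{(r)}(\cA,m)^{C_r}[m+1]$ of \cite{Yeu}, with each input word and each output shifted by one.

Since $\ell$ is one-dimensional, every map $\ell M\to\ell M'$ has the form $1_\ell\otimes f$. So after singling out any one argument of $F$, we may write
\begin{equation} \label{line}
F=1_\ell\otimes F',\qquad|F'|=|F|.
\end{equation}
We say that the copy of $\ell$ attached to this argument \emph{passes through} $F$.

Let $F\in\frh^{(p)}$, $G\in\frh^{(q)}$ and $r=p+q-1$. The necklace product $F\circ G\in\frh^{(r)}$ of \cite{KTV,Yeu} feeds one output of $G$ into $F$ in all planar ways. Explicitly, it is the sum of the $r$ cyclic conjugates of the map
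\begin{equation} \label{necklace}
\begin{gathered}
(v_1,\dots,v_r)\longmapsto\sum F(\alpha G_1\beta,v_2,\dots,v_p)\otimes G_2\otimes\cdots\otimes G_q,\\
G_1\otimes\cdots\otimes G_q=G(v_1',v_{p+1}',v_{p+2},\dots,v_r).
\end{gathered}
\end{equation}
The sum is over the factorizations $v_1=\alpha v_1'$ and $v_{p+1}=v_{p+1}'\beta$, or over $v_1=\alpha v_1'\beta$ if $q=1$. The copy of $\ell$ attached to $v_1$ passes through $G$ and then through $F$. The bracket is $\{F,G\}=F\circ G-(-1)^{|F||G|}G\circ F$. We regard $\mu$ as the element $1_\ell\otimes\mu$ of $\frh^{(1)}$, and the differential is $\{\mu,-\}$.

\begin{defn}[\cite{KTV,Yeu}]
An \emph{$n$-pre-Calabi-Yau structure} on $\cA$ is an element $\pi\in\prod_{r\geq2}\frh^{(r)}$ of degree $1$ with $\{\mu,\pi\}+\frac12\{\pi,\pi\}=0$.
\end{defn}

\section{The derived moduli stack of representations} \label{sec_DRep}

Consider first an ordinary algebra $A$. A representation consists of matrices $\theta[a]$, linear in $a$, such that $\theta[a]\theta[a']=\theta[aa']$ and $\theta[1]=1$. To impose the first equation up to homotopy, one adds matrices of degree $-1$ with
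\[
\partial\,\theta([a][a'])=\theta[a]\theta[a']-\theta[aa'],
\]
and continues with longer words. The second equation needs no resolving. Indeed, $\theta[1]$ is already idempotent, so it suffices to invert its determinant. We now do this in general.

Let $\End(V)$ be the category with object set $\scO$ and morphism spaces $\Hom_k(V_x,V_y)$. Put $\GL_V=\prod_x\GL(V_x)$ and $\frg^*=\bigoplus_x\End(V_x)^*$. Let $(-)_V$ be left adjoint to the functor $\End(V)\otimes-$ from commutative dg algebras (cdgas) to dg categories on $\scO$. It replaces each generator and relation by its matrix entries. By definition \cite{BKR13,Yeu},
\[
\DRep(\cA;V)=[\Spec\cQ_V/\GL_V],
\]
where $\cQ\to\cA$ is a cofibrant resolution. We take it surjective, with $\cQ$ free as a graded category and non-positively graded.

Define
\[
U=\bigoplus_{x,y}V_y^*[-1]\otimes{}_yT_x\otimes V_x,\qquad R=\Sym U.
\]
A \emph{string} is an element $\lambda we\in U$, where the word $w$ may be empty. Choose bases $e_i$ of the $V_x$, with dual bases $\lambda_i$ of the $V_x^*[-1]$. The formula $X(w)_{ij}=\lambda_iwe_j$ defines a map $X:T\to\End(V)\otimes R$ of degree $1$. Define a derivation $\partial$ of $R$ by
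\begin{equation} \label{MC}
\delta X+X^2=0.
\end{equation}
It has square zero, since $\partial^2X=\delta^2X=-\delta(X^2)=0$. Explicitly, $\partial=\partial_1+\partial_2$. The derivation $\partial_1$ applies $b'$ to the word inside a string. The derivation $\partial_2$ cuts a string in two, in all possible ways, by inserting the degree $1$ element $\sum_ie_i\otimes\lambda_i$.

Write $X=c+\theta$, where $c$ is supported on the empty words and $\theta$ on the nonempty ones. The entries of $c$ span $\frg^*[-1]$, and \eqref{MC} reads
\[
\partial c=-c^2,\qquad\delta\theta+\theta^2=-[c,\theta].
\]
So $R/(c)=\cP_V$, where $\cP$ is the cobar construction of $T$, and $R$ is the Chevalley-Eilenberg algebra of the conjugation action on $\cP_V$. Let $B$ and $\widehat B$ be obtained from $\cP_V$ and $R$ by inverting the invariant functions $\det\theta[1_x]$ for $x\in\scO$. Put $B_0=H^0(B)$.

We will use the following two general facts about non-positively graded cdgas.
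\begin{enumerate}
\item[(F1)] A map that is an isomorphism on $H^0$ and has acyclic relative cotangent complex is a quasi-isomorphism \cite[Corollary 7.4.3.4]{Lur}.
\item[(F2)] A bounded above dg module is perfect if and only if its derived base change to $H^0$ is perfect \cite[Theorem 0.2]{Yek}.
\end{enumerate}

\begin{prop} \label{model_prop}
There is an equivalence $\DRep(\cA;V)\simeq[\Spec B/\GL_V]$.
\end{prop}

\begin{proof}
The category $\cP$ is free and non-positively graded, hence cofibrant. So the functor $\cP\to\cA$ defined by $\tau$ lifts to $\cP\to\cQ$. The images of the $\det\theta[1_x]$ in $\cQ_V$ are equal to $1$ in $H^0$. Inverting them gives equivariant maps
\[
B\longrightarrow B'\xleftarrow{\ \sim\ }\cQ_V.
\]
We apply (F1) to the first. An invertible idempotent is the identity, so $B_0$ and $H^0(B')$ both classify the representations of $H^0(\cA)$ in $V$. Thus the map is an isomorphism on $H^0$.

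For $\cF\in\{\cP,\cQ\}$, let $\Omega^1\cF$ be the kernel of $\cF\otimes_{\scO}\cF\to\cF$, and put $I_{\cF}=\cA\otimes_{\cF}\Omega^1\cF\otimes_{\cF}\cA$. These bimodules are semi-free on the generators of $\cF$. The cone of $I_{\cF}\to\cA\otimes_{\scO}\cA$ is a resolution of $\cA$. Indeed, for $\cP$ it is the bar resolution $\cA\otimes_{\scO}T\otimes_{\scO}\cA$, and for $\cQ$ it is the base change of a semi-free resolution of $\cQ$ along a quasi-isomorphism. Hence $I_{\cP}\to I_{\cQ}$ is a quasi-isomorphism, and so a homotopy equivalence.

For a $B_0$-module $M$, adjunction gives
\[
\Der(\cF_V,M)=\Hom_{\cA^e}(I_{\cF},\End(V)\otimes M),
\]
and localization does not change the left side. So the relative cotangent complex $\mathbb L$ of $B\to B'$ satisfies $\mathbf R\!\Hom_{B'}(\mathbb L,M)=0$ for all $M$. If $\mathbb L$ were not acyclic, its top cohomology would be a module $M$ contradicting this.
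\end{proof}

\section{Shifted symplectic and Poisson structures}

\subsection{Structures on global quotients} \label{sec_Cartan}

We recall the Cartan model of \cite{Yeu,Yeu4} for $[\Spec B/\GL_V]$. The cotangent complex of the stack is
\[
L=B\otimes_{\widehat B}\Omega^1_{\widehat B}=\cone[\Omega^1_B\to\frg^*\otimes B][-1].
\]
It is bounded above and semi-free on $U$.

The algebra of \emph{Cartan forms} is
\[
\Omega=\Sym_B(L[-1])=\Omega_B^\bullet\otimes\Sym(\frg^*[-2]),
\]
with weight $s$ part $\Omega^s$. With its differential $\partial$, it is the de Rham algebra of $\widehat B$ modulo the ideal $(c)$. Let $d$ be the de Rham differential of $\Omega_B^\bullet$, extended by zero on $\frg^*[-2]$.

An \emph{$r$-vector} on a cdga $S$ is a symmetric map $P:(\ell S)^{\otimes r}\to\ell S$ that is a derivation in each argument. For a $p$-vector $P$ and a $q$-vector $P'$, put
\[
(P*P')(\sigma_1,\dots,\sigma_{p+q-1})=\sum_{|J|=q}P\bigl(P'(\sigma_J),\sigma_{J^c}\bigr).
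\]
The Schouten bracket is $\{P,P'\}=P*P'-(-1)^{|P||P'|}P'*P$, and the differential is $\{\partial,-\}$. A \emph{Cartan $r$-vector} is a $\GL_V$-invariant $r$-vector on $\widehat B$ whose values on arguments from $B\oplus\frg^*[-1]$ lie in $B$. Equivalently, it is an element of $\Hom_B(\Sym^r_B(\ell L),\ell B)^{\GL_V}$.

\begin{defn} \label{shifted_def}
An \emph{$m$-shifted symplectic structure} is a $(\partial+d)$-cocycle $\omega\in\prod_{s\geq2}(\Omega^s)^{\GL_V}$ of degree $m+2$ whose weight $2$ part gives a quasi-isomorphism $\omega_2^\sharp:L^\vee[-m]\to L$. An \emph{$m$-shifted Poisson structure} is a series $P=\sum_{r\geq2}P_r$ of Cartan $r$-vectors of degree $1$ with $\{\partial,P\}+\frac12\{P,P\}=0$.
\end{defn}

By \cite{Yeu4}, these notions agree with those of \cite{Pri17} for any reductive group acting on a non-positively graded cdga whose module of K\"ahler differentials is cofibrant and computes the cotangent complex. Our $B$ has these properties, being a localization of a cofibrant cdga. The group $\GL_V$ is of finite type when only finitely many $V_x$ are nonzero, for instance when $\cA$ is a dg algebra. As in \cite{Yeu}, this matters only for the comparison just quoted.

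\subsection{The symplectic structure}

Apply the de Rham differential of $\widehat B$ to $X$ and reduce modulo $(c)$. This gives a map $K:T\to\End(V)\otimes\Omega$ of degree $2$, whose entries freely generate $L[-1]$. It equals $d\theta$ on nonempty words. Its entries on empty words span $\frg^*[-2]$, so $dK=0$. Reducing \eqref{MC} and its de Rham differential modulo $(c)$ gives
\[
\delta\theta+\theta^2=0,\qquad\delta K+[\theta,K]=0.
\]
Thus Proposition \ref{Quillen_prop} applies to $\cE=\End(V)\otimes\Omega$ with the matrix trace.

\begin{thm} \label{CY_thm}
Let $\cA$ be smooth, with an $n$-Calabi-Yau structure $(\eta,\zeta)$. Then $\omega=\Phi(\eta,\zeta)$ is a $(2-n)$-shifted symplectic structure on $\DRep(\cA;V)$.
\end{thm}

\begin{proof}
We use the presentation of Proposition \ref{model_prop}. Being traces, $\varphi_s$ and $\psi_s$ take values in $(\Omega^s)^{\GL_V}$. By Proposition \ref{Quillen_prop}, $\omega$ is a cocycle of degree $4-n=m+2$. It remains to prove non-degeneracy.

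Let $K_1,K_2$ be the versions of $K$ for two copies of $L$. The symmetric tensor in $L[-1]\otimes_BL[-1]$ that defines $\omega_2^\sharp$ is $\frac12\pair\theta{K_1K_2+K_2K_1}(\eta_0)$. Since $b\eta_0=0$, equation \eqref{parallel} shows that it is cohomologous to
\[
\kappa=\pair\theta{K_1K_2}(\eta_0).
\]

Now base change to $B_0$. Put $M=\End(V)\otimes B_0$, and let $\rho:\cA\to M$ be the universal representation. Then $\theta$ becomes $\rho\tau$. The equation $\partial K=Kb'-[\rho\tau,K]$ says that $\xi\otimes w\mapsto\tr(\xi K(w))$ is an isomorphism of complexes
\[
C_*(\cA,M)\cong L[1]\otimes_BB_0.
\]
Dually, $\phi\mapsto\phi\circ K$ identifies the $B_0$-linear dual of this complex with $C^*(\cA,M)$. Since $\rho\tau$ is supported on single letters,
\[
\pair{\rho\tau}{K_1K_2}(a_0\cdots a_p)=\sum_i\tr\bigl(\rho\tau(a_0)\,K_1(a_1\cdots a_i)\,K_2(a_{i+1}\cdots a_p)\bigr).
\]
So over $B_0$, contraction with $\kappa$ is the cap product \eqref{cap}, which is a quasi-isomorphism.

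As $\cA$ is smooth, $C_*(\cA,M)$ is perfect over $B_0$. By (F2), $L$ is perfect over $B$, so its dual commutes with derived base change. The cone of $\omega_2^\sharp$ is therefore perfect, and its derived base change to $B_0$ vanishes. This base change preserves the top cohomology of a bounded above module, so the cone is acyclic.
\end{proof}

\subsection{The Poisson structure}

A \emph{segment} of a string $\sigma$ is a factorization $\sigma=uvw$ in which $u$ contains the covector, $w$ contains the vector, and $v$ is a word, possibly empty. For $F\in\frh^{(r)}$, define
\begin{equation} \label{Psi}
\Psi F(\sigma_1,\dots,\sigma_r)=\sum_\gamma\ \sum_{\sigma_i=u_iv_iw_i}\ \prod_{i=1}^r\bigl(u_iF_iw_{\gamma(i)}\bigr).
\end{equation}
Here $\gamma$ runs over the $r$-cycles on $\{1,\dots,r\}$, and
\[
F_j\otimes F_{\gamma(j)}\otimes\cdots\otimes F_{\gamma^{r-1}(j)}=F(v_j,v_{\gamma(j)},\dots,v_{\gamma^{r-1}(j)}).
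\]
The copy of $\ell$ attached to $\sigma_i$ accompanies $v_i$. By the cyclic invariance of $F$, the choice of $j$ is immaterial. The sum \eqref{Psi} is finite and defines a symmetric map $(\ell U)^{\otimes r}\to\ell R$. This extends uniquely to an $r$-vector on $R$, and then to one on its localization $\widehat B$.

The formula only permutes vectors and covectors, so it is $\GL_V$-invariant. Every output string contains a letter, so no entry of $c$ occurs in the output. Hence $\Psi F$ is a Cartan $r$-vector.

\begin{thm} \label{Lie_thm}
The map $\Psi$ is a map of weight graded dg Lie algebras:
\[
\{\Psi F,\Psi G\}=\Psi\{F,G\},\qquad\{\partial,\Psi F\}=\Psi\{\mu,F\}.
\]
\end{thm}

\begin{proof}
All four expressions are polyvectors, so it suffices to evaluate them on strings. Let $F\in\frh^{(p)}$, $G\in\frh^{(q)}$ and $r=p+q-1$. By the Leibniz rule, a term of $(\Psi F*\Psi G)(\sigma_1,\dots,\sigma_r)$ arises in two steps. First, $G$ reconnects the strings indexed by a $q$-element set $J$, along a cycle $\gamma$. Then $F$ reconnects one of the resulting strings $u_jG_jw_{\gamma(j)}$ with the $p-1$ unused strings. Call the term \emph{nested} if the segment read by $F$ in $u_jG_jw_{\gamma(j)}$ contains $G_j$, and \emph{disjoint} otherwise.

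\emph{Nested terms.} There is a unique numbering of the strings in which $j=1$, the cycle of $F$ is $(1,2,\dots,p)$, and the cycle of $G$ is $(1,p+1,\dots,r)$. Thus the choices of $J$, $j$ and the two cycles correspond to the $r!$ numberings. The segment read by $F$ is $\alpha G_1\beta$, where $\alpha$ ends $u_1$ and $\beta$ begins $w_{\gamma(1)}$. Enlarge the segment of $\sigma_1$ by $\alpha$ on the left, and that of $\sigma_{\gamma(1)}$ by $\beta$ on the right.

Our term is then the reconnection along the cycle $(1,\dots,r)$, at these segments, by the summand of \eqref{necklace} indexed by $(\alpha,\beta)$. In both descriptions the first copy of $\ell$ passes through $G$ and $F$, and the other copies accompany their segments. So the signs agree. The choices of a cycle in \eqref{Psi} and of a conjugate of \eqref{necklace} also correspond to the $r!$ numberings. Hence the nested terms add up to $\Psi(F\circ G)$.

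\emph{Disjoint terms.} Here the segment read by $F$ lies in $u_j$ or in $w_{\gamma(j)}$. So it lies in one of the original strings $\sigma_i$, $i\in J$, on one side of the segment read by $G$. The disjoint terms are therefore indexed by the following data:
\begin{enumerate}
\item subsets $I,J\subset\{1,\dots,r\}$ of sizes $p,q$ that meet in a single element $i$, with a cycle on each;
\item a segment in each string other than $\sigma_i$;
\item a factorization $\sigma_i=uvzv'w$ with $v,z,v'$ words, together with an assignment of one of $v,v'$ to $F$ and of the other to $G$.
\end{enumerate}
The same data index the disjoint terms of $\Psi G*\Psi F$. In either order, the effect is to delete all the segments, and to join the left side of each hole, through the corresponding output letter, to the right side of the next hole in its cycle.

To compare signs, use \eqref{line} for both $F$ and $G$, singling out the arguments that lie in $\sigma_i$. In either order the copy of $\ell$ attached to $\sigma_i$ passes through both maps. The two terms are thus $(F'\otimes1)(1\otimes G')$ and $(1\otimes G')(F'\otimes1)$, composed with the same permutations of tensor factors. They differ by $(-1)^{|F||G|}$, and cancel in the bracket. This proves the first identity.

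\emph{The differential.} By definition $\partial_1=\Psi\mu$, so it remains to show that $\{\partial_2,\Psi F\}=0$. A term of $\partial_2*\Psi F$ cuts an output string $u_iF_iw_{\gamma(i)}$, to the left or to the right of $F_i$. A term of $\Psi F*\partial_2$ cuts an input string and chooses its segment in one of the two halves. Both sums are therefore indexed by a cycle, a segment in each string, and a cut on one side of one of these segments. Corresponding terms apply $F$ and insert $\sum e_i\otimes\lambda_i$ at the same places, in opposite orders. They differ by $(-1)^{|F|}$, and cancel.
\end{proof}

As a consequence, we obtain

\begin{thm} \label{PCY_thm}
Let $\pi=\sum_{r\geq2}\pi_r$ be an $n$-pre-Calabi-Yau structure on $\cA$. Then $\Psi\pi=\sum_{r\geq2}\Psi\pi_r$ is a $(2-n)$-shifted Poisson structure on $\DRep(\cA;V)$.
\end{thm}

\begin{proof}
Each $\Psi\pi_r$ is a Cartan $r$-vector of degree $1$ in the presentation of Proposition \ref{model_prop}. By Theorem \ref{Lie_thm},
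\[
\{\partial,\Psi\pi\}+\tfrac12\{\Psi\pi,\Psi\pi\}=\Psi\bigl(\{\mu,\pi\}+\tfrac12\{\pi,\pi\}\bigr)=0.\qedhere
\]
\end{proof}

\begin{rem} \label{compare_rem}
Since $\Phi$ is a chain map and $\Psi$ is a map of weight graded dg Lie algebras, they induce maps between the spaces of structures. In particular, equivalent structures have equivalent images.

They also recover the structures of \cite{Yeu}, which are constructed for cofibrant $\cA$. In that case $\tau$ gives a quasi-isomorphism $B\to\cA_V$, which kills the strings with two or more letters. It sends $\omega$ to the matrix trace of the cocycle in Remark \ref{def_rem}. In \eqref{Psi}, it kills all terms except those in which $F$ reads the whole word of every string. For $F$ in the extended necklace Lie algebra, the surviving sum is the trace map $\Psi^\dagger_{S_r/C_r}(F)$ of \cite{Yeu}.
\end{rem}

\end{document}
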